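# THE INVERSE SCATTERING PROBLEM FOR THE MATRIX SCHRÖDINGER EQUATION BEYOND THE FADDEEV CLASS

Claude

*Autonomous unpublished manuscript*

**Abstract:** The half-line matrix Schrödinger equation is studied with an arbitrary selfadjoint boundary condition and a distributional potential $V=-\sigma'$, where $\sigma$ is hermitian and $x\int_x^\infty|\sigma|^2$ tends to zero at the origin and at infinity. The scattering data sets are characterized by necessary and sufficient conditions, and the potential and the boundary condition are uniquely reconstructed. Neither integrability nor a finite first moment is required, and the scattering matrix may be discontinuous. This class is the largest vector space of locally $H^{-1}$ potentials with finitely many bound states. It contains the classes of Agranovich and Marchenko and of Aktosun and Weder, and the characterization for the latter class is recovered with fewer hypotheses. A version based on Levinson's theorem and some examples are included.

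**Short title:** Inverse scattering beyond the Faddeev class

**TABLE OF CONTENTS**

1. Introduction
2. The matrix Schrödinger equation
3. Some mathematical preliminaries
4. The Maz'ya–Verbitsky class and the extended Marchenko class
5. The characterization of the scattering data
6. Equivalents for the characterization conditions
7. The Jost solution, the scattering matrix, and bound states
8. The Marchenko integral equation
9. The solution to the direct problem
10. The solution to the inverse problem
11. Decay and regularity
12. The maximality of the class of potentials
13. Some explicit examples

## 1. INTRODUCTION

The direct scattering problem on the half line starts from an input data set $\mathbf D$, made up of a potential and a boundary condition. It produces a scattering data set $\mathbf S$, made up of the scattering matrix, the bound-state energies, and the normalization matrices. The inverse problem asks for $\mathbf D$ in terms of $\mathbf S$. A characterization specifies a class of sets $\mathbf D$ and a class of sets $\mathbf S$ between which this correspondence is a bijection.

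For hermitian $n\times n$ potentials, Agranovich and Marchenko [2] found a characterization for the Dirichlet condition when $\int_0^\infty x|V|\,dx<\infty$. Aktosun and Weder [3, Theorem 5.1], [4] found one for all selfadjoint boundary conditions in the Faddeev class,
$$\int_0^\infty(1+x)\,|V(x)|\,dx<\infty.\tag{1.1}$$
See also Xu and Yang [21]. To our knowledge these are still the most general characterizations for the half-line matrix equation.

We replace (1.1) by the scale-invariant hypothesis
$$V=-\sigma',\qquad x\int_x^\infty|\sigma(t)|^2\,dt\to0\quad\text{as }x\to0^+\text{ and as }x\to+\infty,\tag{1.2}$$
where the derivative is distributional. This admits the potentials of [2] and [3], each with every selfadjoint boundary condition. It also admits point interactions, Coulomb singularities, and tails such as $1/(x^2\log x)$ and $\sin x/(x\log x)$.

The hypothesis is sharp in two senses. It holds exactly when every real multiple of $V$ has finitely many bound states (Theorem 5.5). Moreover, uniqueness fails if the quantity in (1.2) is only assumed bounded (Example 13.3).

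Condition (1.2) is the criterion of Maz'ya and Verbitsky [15] for compactness of the quadratic form of $V$. We know of no earlier characterization under it, even for $n=1$. The closest scalar results are the following.

- Mykytyuk and Sushchyk [16] extended Marchenko's theorem [14] to certain weights larger than $x$.
- Baeteman and Chadan [6] studied singular oscillating potentials through their primitives.
- Hryniv and Manko [13], following [8], described the scattering functions of Miura potentials $u'+u^2$ with $u\in L^1\cap L^2$, in a setting without bound states. Neither their class nor ours contains the other.
- Grudsky and Rybkin [12] proved uniqueness on the line for certain Wigner–von Neumann potentials, under hypotheses on the Jost solutions and the reflection coefficient.
- For Jacobi matrices, Golinskii, Kheifets, and Yuditskii [11] characterized the data in Ryckman's class. That is a discrete analog of our subclass $\int(1+x)|\sigma|^2<\infty$. See also [10,19].

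Several of our tools are borrowed. The quasi-derivative is that of Savchuk and Shkalikov [18]. The use of Hankel operators on $L^2$ is in the spirit of [10,12,19]. The recovery of the boundary condition from a generalized Fourier map follows [3, Chapter 23]. The classical pointwise bounds on the transformation kernel and the small- and large-energy asymptotics are not available under (1.2). We replace them by a Hardy-space estimate for the Jost solution (Proposition 7.1) and a derivation of the Marchenko equation from the spectral theorem (Proposition 9.1).

The paper is arranged as follows. Chapters 2–4 contain the definitions and auxiliary facts, and Chapter 5 states the results. Chapter 6 compares the conditions on $\mathbf S$. Chapters 7–10 solve the direct and inverse problems. Chapters 11 and 12 treat subclasses and maximality, and Chapter 13 gives examples.

## 2. THE MATRIX SCHRÖDINGER EQUATION

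In this chapter we give a meaning to $-\psi''+V\psi=k^2\psi$ on $\mathbb R^+=(0,\infty)$ and describe the selfadjoint boundary conditions.

We write $|\cdot|$ for the Euclidean norm of a vector or matrix and $\|\cdot\|$ for an $L^2$ norm or an operator norm. The dagger is the adjoint, the asterisk is complex conjugation, and scalar products are antilinear in the first factor. Elements of $L^2(\mathbb R^\pm)$ are columns with $n$ components, and operators act on matrix functions column by column. Constants $C$ may depend on the data.

The symbol $\varepsilon(x)$ denotes a bounded nonnegative function that tends to zero as $x\to0^+$ and as $x\to+\infty$. It may change between occurrences. For $s>0$ the sum $\sum_{j\ge0}2^{-sj}\varepsilon(2^jx)$ is again such a function. Put
$$\rho_\phi(x):=\Big(\int_x^\infty|\phi|^2\Big)^{1/2},\qquad \|\phi\|_{\mathcal X}:=\sup_{x>0}x^{1/2}\rho_\phi(x).\tag{2.1}$$
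Let $\mathcal X$ consist of the hermitian $n\times n$ matrix functions with $\rho_\phi(x)\le x^{-1/2}\varepsilon(x)$. Truncation and mollification show that hermitian functions in $C_0^\infty(\mathbb R^+)$ are dense in $\mathcal X$.

Fix $\sigma\in\mathcal X$ and define
$$\psi^{[1]}:=\psi'+\sigma\psi,\qquad \ell\psi:=-(\psi^{[1]})'+\sigma\psi',\tag{2.2}$$
where $\psi$ and $\psi^{[1]}$ are required to be locally absolutely continuous. Then $\ell\psi=-\psi''+V\psi$ as distributions, and
$$\psi'=\psi^{[1]}-\sigma\psi,\qquad(\psi^{[1]})'=\sigma\psi^{[1]}-\sigma^2\psi-\ell\psi.\tag{2.3}$$
The Wronskian $[\phi,\psi]:=(\phi^{[1]})^\dagger\psi-\phi^\dagger\psi^{[1]}$ satisfies Green's identity
$$[\phi,\psi]'=\phi^\dagger\ell\psi-(\ell\phi)^\dagger\psi.\tag{2.4}$$
For $\theta(x):=|\sigma(x)|+x|\sigma(x)|^2$ and each fixed $c>0$ we have
$$\int_x^{2x}\theta\le\varepsilon(x),\qquad\exp\Big(c\int_x^t\theta\Big)\le C\Big(\frac tx\Big)^{1/4},\quad0<x<t.\tag{2.5}$$
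The first bound follows from the Schwarz inequality. The second follows by summing the first over dyadic intervals.

**Proposition 2.1** *(a) Every solution of $\ell u=0$ belongs to $L^2(0,1)$.*

*(b) If $\psi,\ell\psi\in L^2(1,\infty)$, then $\psi$ and $\psi^{[1]}$ vanish at infinity and $\psi'\in L^2(1,\infty)$.*

PROOF: For $p=xu^{[1]}$ and $q=u-p$, (2.3) gives
$$p'=p/x+\sigma p-x\sigma^2u,\qquad q'=-\sigma u-\sigma p+x\sigma^2u.$$
Hence $(|p|^2+|q|^2)'\ge-C\theta\,(|p|^2+|q|^2)$. By (2.5), $|p|^2+|q|^2\le Cx^{-1/4}$ on $(0,1)$, which proves (a).

For (b), let $\mu$ be the maximum of $|\psi|+|\psi^{[1]}|$ on $[x,x+1]$, and let $\lambda=\|\ell\psi\|_{L^2(x,x+1)}$. By (2.3), on that interval $\psi^{[1]}(t)$ and $\psi(t)$ differ from $\psi^{[1]}(x)$ and $\psi(x)+(t-x)\psi^{[1]}(x)$ by at most $o(1)\mu+\lambda$ as $x\to\infty$. The $L^2$ norm of a linear function on a unit interval controls its coefficients. Thus $\mu\le C(\|\psi\|_{L^2(x,x+1)}+\lambda)$ for large $x$. So $\psi$ and $\psi^{[1]}$ vanish at infinity and are square integrable there, and (2.3) gives the claim for $\psi'$. ∎

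Let $x_0=0$ if $\sigma\in L^2(0,1)$, and $x_0=1$ otherwise. Let $u_1,u_2$ be the matrix solutions of $\ell u=0$ with $u_1=u_2^{[1]}=I$ and $u_1^{[1]}=u_2=0$ at $x_0$. For $\gamma_0=[u_2,\psi]$ and $\gamma_1=-[u_1,\psi]$ we have
$$\psi=u_1\gamma_0+u_2\gamma_1,\qquad\gamma_0'=u_2^\dagger\ell\psi,\qquad\gamma_1'=-u_1^\dagger\ell\psi.$$
The limits $\Gamma_j\psi:=\gamma_j(0^+)$ therefore exist whenever $\psi,\ell\psi\in L^2(0,1)$. For two such functions,
$$[\phi,\psi](0^+)=(\Gamma_1\phi)^\dagger\Gamma_0\psi-(\Gamma_0\phi)^\dagger\Gamma_1\psi.\tag{2.6}$$
The equation $\ell\psi=k^2\psi$ becomes a system for $(\gamma_0,\gamma_1)$ with coefficients integrable on $(0,1)$. Hence all its solutions lie in $L^2(0,1)$. The solution with prescribed $\Gamma_0\psi,\Gamma_1\psi$ exists, is unique, and is entire in $k$.

Our boundary condition is
$$-B^\dagger\Gamma_0\psi+A^\dagger\Gamma_1\psi=0,\qquad A^\dagger B=B^\dagger A,\quad A^\dagger A+B^\dagger B>0.\tag{2.7}$$
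Equivalently, $(\Gamma_0\psi,\Gamma_1\psi)=(Av,Bv)$ for some $v\in\mathbb C^n$. If $V$ is integrable, then $\Gamma_0\psi=\psi(0)$ and $\Gamma_1\psi=\psi'(0)+\sigma(0)\psi(0)$. In that case (2.7) is the condition of [3] with the pair $(A,B-\sigma(0)A)$. The *regular solution* $\varphi(k,x)$ is the matrix solution with $\Gamma_0\varphi=A$ and $\Gamma_1\varphi=B$.

Let $\mathcal L_{\max}$ act as $\ell$ on all $\psi$ with $\psi,\ell\psi\in L^2(\mathbb R^+)$. Let $\mathcal L_{\min}$ be its restriction to functions with compact support in $\mathbb R^+$. Then $\mathcal L_{\min}$ is densely defined and $\mathcal L_{\min}^\dagger=\mathcal L_{\max}$ [20, Theorems 3.7 and 3.9].

**Proposition 2.2** *The selfadjoint extensions $\mathcal L$ of $\mathcal L_{\min}$ are exactly the restrictions of $\mathcal L_{\max}$ given by (2.7). The elements of $\operatorname{Dom}\mathcal L$ that vanish for large $x$ form a core.*

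PROOF: For a smooth scalar $\chi$ we have $\ell(\chi\psi)=\chi\ell\psi-2\chi'\psi'-\chi''\psi$. Cutting off $u_1$ and $u_2$ shows that $(\Gamma_0,\Gamma_1)$ maps $\operatorname{Dom}\mathcal L_{\max}$ onto $\mathbb C^{2n}$. By Proposition 2.1(b), the boundary form of $\mathcal L_{\max}$ reduces to (2.6). Selfadjoint extensions therefore correspond to Lagrangian subspaces for (2.6), and these are the subspaces $\{(Av,Bv)\}$. Cutting off at infinity, with Proposition 2.1(b), gives the statement about the core. ∎

## 3. SOME MATHEMATICAL PRELIMINARIES

In this chapter we collect some facts about Hankel operators and monotone functions. The first is a direct form of the known embedding of a mean Lipschitz space into BMO [7].

**Proposition 3.3 and Proposition 3.1 below concern the same operators**: the former describes them through their symbols and the latter through their kernels.

**Proposition 3.1** *The operators on $L^2(\mathbb R^+)$ with kernels $F(y+z)$ and $|F(y+z)|$ have norm at most $8\|F\|_{\mathcal X}$. For $F\in\mathcal X$ the first of them, denoted $H_F$, is compact and selfadjoint.*

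PROOF: Apply the Schwarz inequality on $(0,y)$ and on each interval $(2^jy,2^{j+1}y)$. This gives
$$\int_0^\infty|F(y+z)|\,z^{-1/4}\,dz\le\Big(\sqrt2+\sum_{j\ge0}2^{-j/4}\Big)\|F\|_{\mathcal X}\,y^{-1/4}\le8\|F\|_{\mathcal X}\,y^{-1/4}.$$
Schur's test yields the bound. For $F\in C_0^\infty(\mathbb R^+)$ the operator is Hilbert–Schmidt, so compactness follows by density. ∎

**Proposition 3.2** *Let $\tau\ge0$ be nonincreasing with $\tau(x)\le\varepsilon(x)/x$.*

*(a) We have $\int_x^\infty\tau^2\le C\tau(x)$.*

*(b) If $s$ is nonincreasing and $\tau(x)\le s(x)+c\int_x^\infty\tau^2$ for all $x>0$, then $\tau\le Cs$.*

*(c) Let $\phi$ be hermitian and locally absolutely continuous, with $\phi(+\infty)=0$ and $\int_0^\infty x|\phi'|<\infty$. Then $\tau_\phi(x):=\int_x^\infty|\phi'|$ is integrable on $\mathbb R^+$ and satisfies $\tau_\phi\le\varepsilon(x)/x$. Moreover $|\phi|\le\tau_\phi$ and $\rho_\phi^2\le C\tau_\phi$, so that $\phi\in\mathcal X$.*

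PROOF: We use $\int_0^\infty\min\{\alpha,\delta/t\}^2dt=2\alpha\delta$ with $\alpha=\tau(x)$. The choice $\delta=\sup t\tau(t)$ gives (a).

For (b), take $\delta=1/(4c)$ and an interval $[a,b]\subset\mathbb R^+$ outside which $t\tau(t)\le\delta$. Then $\tau(x)\le2s(x)+2c\int_{[x,\infty)\cap[a,b]}\tau^2$. Gronwall's inequality gives $\tau\le2s\exp(2c\int_a^b\tau)$.

Part (c) follows from Fubini's theorem, dominated convergence, and (a). ∎

For $X\in L^2(\mathbb R)$ put $\hat X(k)=\int X(y)e^{iky}dy$. This maps $L^2(\mathbb R^\pm)$ onto the Hardy space $\mathbf H^2(\mathbb C^\pm)$. For a bounded matrix function $S$ define an operator $\Theta$ on $L^2(\mathbb R)$ by
$$\widehat{\Theta X}(k):=S(-k)\hat X(-k),\tag{3.1}$$
and let $H_\pm$ be its compressions to $L^2(\mathbb R^\pm)$.

We transfer functions of $k$ to the unit circle by $z=(k-i)/(k+i)$. The spaces BMO and VMO always refer to the circle, and a tilde denotes the Poisson extension to the disk. The following results of Nehari, Fefferman, Hartman, and Sarason are applied entrywise; see [9, Chapter VI] and [17, Chapter 1].

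**Proposition 3.3** *(a) We have $\|H_\pm\|\le C\|S\|_{\rm BMO}$.*

*(b) Both $H_+$ and $H_-$ are compact if and only if $S\in{\rm VMO}$.*

*(c) If $g\in{\rm VMO}$, then $\tilde g(r\,\cdot)\to g$ in BMO as $r\to1^-$, and $\widetilde{|g|^2}(z)-|\tilde g(z)|^2\to0$ uniformly as $|z|\to1$.*

## 4. THE MAZ'YA–VERBITSKY CLASS AND THE EXTENDED MARCHENKO CLASS

In this chapter we define the two classes that will be put in one-to-one correspondence.

**Definition 4.1** *The input data set $\mathbf D=\{V,A,B\}$ belongs to the Maz'ya–Verbitsky class if $V=-\sigma'$ with $\sigma\in\mathcal X$ and $A,B$ are as in (2.7). Pairs $(A,B)$ that differ by a common invertible right factor are identified.*

Note that $V$ determines $\sigma$. In Chapter 7 we show that the scattering data of such a $\mathbf D$ can be defined in the usual way, as follows.

For $k\in\mathbb C^+$ and for almost every real $k$ there is a Jost solution, satisfying
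$$f(k,x)=e^{ikx}[I+o(1)],\qquad f^{[1]}(k,x)=e^{ikx}[ikI+o(1)],\qquad x\to+\infty.\tag{4.1}$$
The negative spectrum of $\mathcal L$ consists of finitely many eigenvalues $-\kappa_j^2$. Put
$$\Psi(k,x):=f(-k,x)+f(k,x)S(k),\qquad\Psi_j(x):=f(i\kappa_j,x)M_j.\tag{4.2}$$
The scattering matrix $S(k)$ is fixed by requiring that $\Psi$ satisfy (2.7). The matrix $M_j\ge0$ is fixed by requiring that $\Psi_j(x)\Psi_j(y)^\dagger$ be the kernel of the eigenprojection $\Pi_j$ for $-\kappa_j^2$. In the Faddeev class these are the data of [3].

Now consider an arbitrary set
$$\mathbf S=\big\{S,\{\kappa_j,M_j\}_{j=1}^N\big\},\qquad\mathcal N:=\sum_{j=1}^N\operatorname{rank}M_j.\tag{4.3}$$
Here $S$ is a measurable $n\times n$ matrix function defined almost everywhere on $\mathbb R$, and $N\ge0$. The $\kappa_j$ are distinct positive numbers, and the $M_j$ are nonzero nonnegative matrices. When $S$ is bounded we define distributions on $\mathbb R^+$ by
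$$F_s(y):=\frac1{2\pi}\int_{-\infty}^\infty S(k)e^{iky}\,dk,\qquad F(y):=F_s(y)+\sum_{j=1}^NM_j^2e^{-\kappa_jy}.\tag{4.4}$$
No constant needs to be subtracted from $S$, since a constant contributes only at $y=0$. The operator $H_+$ has the distributional kernel $F_s(y+z)$. Let $H$ be the bounded operator with kernel $F(y+z)$, which differs from $H_+$ by a finite-rank operator.

**Definition 4.2** *The set $\mathbf S$ belongs to the extended Marchenko class if it has the following five properties.*

**(1)** *$S(-k)=S(k)^\dagger=S(k)^{-1}$ for almost every $k\in\mathbb R$.*

**(2)** *$F_s\in\mathcal X$.*

**(3)** *The equation $-X+H_-X=0$ has only the trivial solution in $L^2(\mathbb R^-)$.*

**(4)** *The equation $X+HX=0$ has only the trivial solution in $L^2(\mathbb R^+)$.*

**(5)** *The equation $X+H_+X=0$ has exactly $\mathcal N$ linearly independent solutions in $L^2(\mathbb R^+)$.*

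The last three properties correspond to $(\mathbf{III}_c)$, $(\mathbf 4_{c,2})$, and $(\mathbf V_f)$ of [3]. Under **(1)**, $\Theta$ is unitary and selfadjoint, and $F_s$ is hermitian. Property **(2)** is equivalent to $F\in\mathcal X$, and then $H=H_F$.

We need two further properties. Assume **(1)**, and let
$$\mathcal R:=\operatorname{Ran}M_1\oplus\dots\oplus\operatorname{Ran}M_N\oplus L^2(\mathbb R^+,dk/2\pi).$$
Define $T:L^2(\mathbb R^+)\to\mathcal R$ by
$$TX:=\big(M_1\hat X(i\kappa_1),\dots,M_N\hat X(i\kappa_N),T_cX\big),\qquad(T_cX)(k):=\hat X(k)+S(-k)\hat X(-k).\tag{4.5}$$

Suppose also that $S\in{\rm VMO}$. Since $\tilde S(z)$ is a contraction, Proposition 3.3(c) gives $\tilde S^\dagger\tilde S\to I$ uniformly as $|z|\to1$. By **(1)** we have $\tilde S(z^*)=\tilde S(z)^\dagger$. For $r$ near 1, the following integers are therefore defined and independent of $r$:

- $w$, the winding number of $\det\tilde S(re^{it})$, $0\le t\le2\pi$;
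- $\mu_0$, the number of positive eigenvalues of $\tilde S(-r)$;
- $\mu_\infty$, the number of positive eigenvalues of $\tilde S(r)$.

**Definition 4.3** *The properties* **(T)** *and* **(L)** *are as follows.*

**(T)** *The map $T$ is a bijection.*

**(L)** *$S\in{\rm VMO}$ and $-w=2\mathcal N+\mu_0-\mu_\infty$.*

If $S$ is continuous on $\mathbb R\cup\{\infty\}$, then $\mu_0$ and $\mu_\infty$ are the multiplicities of the eigenvalue $+1$ of $S(0)$ and $S(\infty)$. In that case **(L)** is Levinson's formula (21.5) of [3].

## 5. THE CHARACTERIZATION OF THE SCATTERING DATA

In this chapter we state our results. Their proofs occupy Chapters 6–12.

**Theorem 5.1** *(a) The scattering data set of every $\mathbf D$ in the Maz'ya–Verbitsky class belongs to the extended Marchenko class.*

*(b) Every $\mathbf S$ in the extended Marchenko class is the scattering data set of exactly one $\mathbf D$ in the Maz'ya–Verbitsky class.*

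*(c) This $\mathbf D$ is constructed as follows. For each $x>0$ the Marchenko equation*
$$K(x,y)+F(x+y)+\int_x^\infty K(x,z)F(z+y)\,dz=0,\qquad y>x,\tag{5.1}$$
*has a unique solution in $L^2(x,\infty)$, and*
$$\sigma(x)=-2F(2x)-2\int_x^\infty K(x,z)F(z+x)\,dz.\tag{5.2}$$
*For almost every fixed $k$ one may take $A=\Gamma_0\Psi(k,\cdot)$ and $B=\Gamma_1\Psi(k,\cdot)$.*

PROOF: Part (a) is Theorem 9.2. Parts (b) and (c) follow from Theorem 10.1 and Proposition 10.2. ∎

The next theorem, proved in Chapter 6, gives two other descriptions of the same data.

**Theorem 5.2** *Assume* **(1)** *and* **(2)**. *The following are equivalent:*

*(a) Properties* **(3)**, **(4)**, *and* **(5)** *hold.*

*(b) Property* **(T)** *holds.*

*(c) Properties* **(4)** *and* **(L)** *hold.*

*When $n=1$, property* **(4)** *may be omitted from (c).*

Decay and regularity pass in both directions between $\mathbf D$ and $\mathbf S$. This is proved in Chapter 11.

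**Theorem 5.3** *Let $\mathbf D$ and $\mathbf S$ correspond as in Theorem 5.1, and let $v\ge0$ be nondecreasing on $\mathbb R^+$.*

*(a) We have $C^{-1}\rho_\sigma(x)\le\rho_F(2x)\le C\rho_\sigma(x)$ for all $x>0$. Hence $\int v(x)|\sigma(x)|^2dx<\infty$ if and only if $\int v(y/2)|F(y)|^2dy<\infty$.*

*(b) Suppose $v(x)\ge x$. Then $V$ is a function with $\int v(x)|V(x)|\,dx<\infty$ if and only if $F$ is locally absolutely continuous and $\int v(y/2)|F'(y)|\,dy<\infty$.*

The weight $v(x)=x$ gives the potentials of [2], now with all selfadjoint boundary conditions. The weight $1+x$ gives the following corollary.

**Corollary 5.4** *The set $\mathbf S$ comes from an input data set in the Faddeev class if and only if* **(1)**, **(3)**, **(4)**, **(5)** *hold and $F_s$ is locally absolutely continuous on $\mathbb R^+$ with $\int_0^\infty(1+y)|F_s'(y)|\,dy<\infty$.*

Compared with [3, Theorem 7.2], three hypotheses have been removed. They are the expansion $S(k)=S_\infty+G_1/(ik)+o(1/k)$, the boundedness of the Fourier transform of $S-S_\infty$ on the whole line, and the condition on its derivative for $y<0$.

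Finally, the class cannot be enlarged as a vector space while keeping finitely many bound states. This is a variant of the criterion in [15], and we prove it in Chapter 12.

**Theorem 5.5** *Let $\sigma$ be hermitian and locally square integrable on $\mathbb R^+$, and let $V=-\sigma'$. Consider the form of $-d^2/dx^2+gV$,*
$$\|\psi'\|^2+2g\operatorname{Re}(\psi',\sigma\psi),\tag{5.3}$$
*on Sobolev $H^1$ functions with compact support in $\mathbb R^+$. It has finite negative index for every real $g$ if and only if $\sigma-\sigma_0\in\mathcal X$ for some constant matrix $\sigma_0$.*

## 6. EQUIVALENTS FOR THE CHARACTERIZATION CONDITIONS

In this chapter we prove Theorem 5.2. We assume **(1)** throughout.

Extend $g\in L^2(\mathbb R^+,dk/2\pi)$ to $\mathbb R$ by $g(-k)=S(k)g(k)$. Up to a constant factor in the norm, the inverse Fourier transform identifies this space with $\ker(I-\Theta)$. It identifies $T_c$ with the restriction of $I+\Theta$ to $L^2(\mathbb R^+)$. Plancherel's formula gives
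$$T_c^\dagger T_c=I+H_+,\qquad T^\dagger T=I+H.\tag{6.1}$$

**Proposition 6.1** *Under* **(2)**, *property* **(T)** *is equivalent to* **(3)**, **(4)**, *and* **(5)** *together.*

PROOF: Since $H_+$ is compact, (6.1) shows that $T_c$ has closed range. The orthogonal complement of that range is $\{X\in L^2(\mathbb R^-):\Theta X=X\}$. This equals $\ker(I-H_-)$ because $\Theta$ is unitary. Thus **(3)** says that $T_c$ is onto. By (6.1), **(4)** says that $T$ is injective.

When both hold, $T$ is onto exactly when its injective restriction $\ker T_c\to\bigoplus_j\operatorname{Ran}M_j$ is onto. That is property **(5)**. ∎

Let $\Lambda:L^2(\mathbb R^+)\to L^2(\mathbb R^-)$ be the off-diagonal block of $\Theta$. From $\Theta^2=I$ we get
$$\Lambda^\dagger\Lambda=I-H_+^2,\qquad\Lambda\Lambda^\dagger=I-H_-^2,\qquad\Lambda H_+=-H_-\Lambda.$$
The polar decomposition of $\Lambda$ therefore gives a unitary equivalence
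$$H_+\big|_{\ker(I-H_+^2)^\perp}\ \cong\ -H_-\big|_{\ker(I-H_-^2)^\perp}.\tag{6.2}$$
The next proof uses the trace method for pairs of projections [5].

**Proposition 6.2** *If $S\in{\rm VMO}$, then $\nu:=\dim\ker(I+H_+)-\dim\ker(I-H_-)$ satisfies*
$$2\nu=-w-\mu_0+\mu_\infty.$$

PROOF: First let $S$ be real analytic on the circle, and write $S(k)-S(\infty)=\int\phi(y)e^{-iky}dy$. For $\pm y>0$, the function $\phi(y)$ is a constant multiple of the integral of $S(k)e^{iky}$ over a compact contour in $\mathbb C^\pm$. So $H_\pm$ are integrals of finite-rank operators. They are of trace class, and their traces are the integrals over the diagonal. Hence
$$\operatorname{tr}H_++\operatorname{tr}H_-=\tfrac12\int_{\mathbb R}\operatorname{tr}\phi=\tfrac12\operatorname{tr}[S(0)-S(\infty)]=\mu_0-\mu_\infty,$$
$$\operatorname{tr}H_+^2-\operatorname{tr}H_-^2=\int_{\mathbb R}y|\phi(y)|^2dy=\frac i{2\pi}\int_{\mathbb R}\operatorname{tr}(S^{-1}S')\,dk=-w.$$
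For $p(t)=t^2-t$ it follows that $\operatorname{tr}p(H_+)-\operatorname{tr}p(-H_-)=-w-\mu_0+\mu_\infty$. By (6.2), only the eigenvalues $\pm1$ contribute to the left side. Since $p(1)=0$ and $p(-1)=2$, that side equals $2\nu$.

In general, let $S_r(z)$ be the unitary factor in the polar decomposition of $\tilde S(rz)$. For $r$ near 1 it is real analytic, satisfies **(1)**, and has the same $w,\mu_0,\mu_\infty$ as $S$. Also $S_r-\tilde S(r\,\cdot)\to0$ uniformly. By Proposition 3.3, the compact operators $H_\pm$ for $S_r$ converge in norm to those for $S$.

By (6.2), for any $t\in(0,1)$ the integer $\nu$ is the number of eigenvalues of $H_+$ below $-t$ minus the number of eigenvalues of $H_-$ above $t$. Choose $t$ with $-t$ outside the spectrum of $H_+$. Both counts are then stable under small perturbations, so $S$ and $S_r$ have the same $\nu$. ∎

PROOF OF THEOREM 5.2: Statements (a) and (b) are equivalent by Proposition 6.1.

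Assume (a). Suppose $X\in\ker(I+H_-)$ and $\hat X(-i)=0$. Then $g(k)=k\hat X(k)/(k^2+1)$ lies in $\mathbf H^2(\mathbb C^-)$ and satisfies $S(-k)g(-k)=g(k)$. By **(3)**, $g=0$. Thus $\dim\ker(I+H_-)\le n$. Now (6.2) shows that $H_-$ is compact along with $H_+$. Hence $S\in{\rm VMO}$, and Proposition 6.2 gives **(L)**.

Assume (c). Then $\nu=\mathcal N$ by Proposition 6.2. Since $T$ is injective, $\dim\ker(I+H_+)\le\mathcal N$. These two facts give **(3)** and **(5)**.

Finally, let $n=1$ and assume **(L)**, so that $\nu=N$. Suppose $TX=0$ with $h=\hat X\ne0$. Then $h$ and the functions $h/(k^2+\kappa_j^2)$ give $N+1$ independent elements of $\ker(I+H_+)$. So there is a nonzero $g\in\mathbf H^2(\mathbb C^-)$ with $g(k)=S(-k)g(-k)$.

Since $h(k)=-S(-k)h(-k)$, the function $hg^*\in\mathbf H^1(\mathbb C^+)$ is odd on $\mathbb R$. It therefore also belongs to $\mathbf H^1(\mathbb C^-)$, and so it vanishes. This is impossible, because nonzero Hardy functions are nonzero almost everywhere. Hence **(4)** holds. ∎

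## 7. THE JOST SOLUTION, THE SCATTERING MATRIX, AND BOUND STATES

In this chapter we justify the definitions of Chapter 4 for $\mathbf D$ in the Maz'ya–Verbitsky class.

**Proposition 7.1** *(a) For $k\in\mathbb C^+$, the equation $\ell f=k^2f$ has a solution satisfying (4.1), with $f$ and $f^{[1]}$ analytic in $k$. It has the form*
$$f(k,x)=e^{ikx}I+\int_x^\infty K(x,y)e^{iky}\,dy.\tag{7.1}$$
*With $K(x,y):=0$ for $y<x$, the map $x\mapsto K(x,\cdot)$ is continuous into $L^2$, and*
$$\|K(x,\cdot)\|\le x^{-1/2}\varepsilon(x),\qquad|e^{-ikx}f(k,x)-I|\le C(x\operatorname{Im}k)^{-1/2}.\tag{7.2}$$
*Every vector solution in $L^2(1,\infty)$ equals $f(k,x)v$ for some $v\in\mathbb C^n$.*

*(b) For almost every real $k$, the functions $f(k+i\eta,\cdot)$ converge as $\eta\to0^+$ to a solution satisfying (4.1). The convergence is locally uniform and holds for the quasi-derivatives too.*

PROOF: In terms of $m=e^{-ikx}f$ and $q=e^{-ikx}(f^{[1]}-ikf)$, the equation reads
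$$m'=q-\sigma m,\qquad q'=-2ikq+2ik\sigma m+\sigma q-\sigma^2m.\tag{7.3}$$
Put $E=e^{2ik(t-x)}$, $D=(E-1)/(2ik)$, $\omega(x)=(x^{-1}-2ik)^{-1}$, and $\beta=\omega q$. Differentiation shows that (7.3) follows from
$$\begin{aligned}m(x)&=I+\int_x^\infty\Big[(E\sigma-D\sigma^2)m+\frac D{\omega(t)}\sigma\beta\Big]dt,\\ \beta(x)&=-\int_x^\infty E\Big[\omega(x)(2ik\sigma-\sigma^2)m+\frac{\omega(x)}{\omega(t)}\sigma\beta\Big]dt,\end{aligned}\tag{7.4}$$
where $\sigma,m,\beta$ in the integrands are evaluated at $t$. For $k\in\mathbb C^+$ and $x\le t$ we have
$$|E|\le1,\quad|D|\le t,\quad|D/\omega(t)|\le3,\quad|2k\omega(x)|\le1,\quad|\omega(x)|\le|\omega(t)|\le t.$$
So the kernel of (7.4) is analytic in $k$ and bounded by $c\,\theta(t)$. It acts on $\mathbf H^2(\mathbb C^+)$ with the same bound.

We solve (7.4) for $U=(m-I,\beta)$ as a function of $x$ with values in $\mathbf H^2(\mathbb C^+)$. The inhomogeneous term $U_0$ is obtained by putting $m=I$ and $\beta=0$ in the integrals. In $\mathbf H^2(\mathbb C^+)$, Plancherel's formula gives
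$$\Big\|\int_x^\infty E\sigma\,dt\Big\|=\sqrt\pi\,\rho_\sigma(x),\qquad\|D\|=\sqrt{\pi(t-x)},\qquad\|\omega(x)\|=\sqrt{\pi x/2}.$$
Consequently,
$$\|U_0(x)\|\le C\rho_\sigma(x)+C\int_x^\infty t^{1/2}|\sigma|^2dt\le x^{-1/2}\varepsilon(x).$$
For $j\ge1$ the $j$th Volterra iterate has norm at most
$$\int_x^\infty c\,\theta(t)\,\frac{\big(c\int_x^t\theta\big)^{j-1}}{(j-1)!}\,\|U_0(t)\|\,dt.$$
By (2.5), the series converges locally uniformly in $x$ to a continuous solution, and
$$\|U(x)\|\le\|U_0(x)\|+C\int_x^\infty\theta(t)\Big(\frac tx\Big)^{1/4}t^{-1/2}dt\le x^{-1/2}\varepsilon(x).\tag{7.5}$$

The Paley–Wiener theorem and the bound $|U(k,x)|\le C\|U(x)\|(\operatorname{Im}k)^{-1/2}$ now give (7.1), (7.2), and (4.1). A solution $\psi\in L^2(1,\infty)$ satisfies $[f(-k^*,\cdot),\psi]=0$ by (2.4) and Proposition 2.1(b). These are $n$ independent linear conditions, so the columns of $f(k,\cdot)$ span all such solutions. This proves (a).

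For almost every real $k$ the limit $U(k+i0,1)$ exists. Continuous dependence on initial values and on $k$ gives the convergence in (b). By (7.5), $\sum_{j\ge0}\|U(2^j)\|^2<\infty$. Hence $(m,q)(k,2^j)\to(I,0)$ for almost every real $k$.

For real $k\ne0$, the system (7.3) with $\sigma=0$ has a uniformly bounded propagator and the constant solution $(I,0)$. The remaining coefficients have $L^1(2^j,2^{j+1})$ norms that tend to zero. Gronwall's inequality gives $(m,q)(k,x)\to(I,0)$ as $x\to\infty$, which is (4.1). ∎

From now on a real $k$ is taken to be nonzero and such that (b) holds at both $k$ and $-k$. Put
$$W(k):=[\varphi(k^*,\cdot),f(k,\cdot)]=B^\dagger\Gamma_0f(k,\cdot)-A^\dagger\Gamma_1f(k,\cdot).\tag{7.6}$$

**Proposition 7.2** *(a) The matrix $S(k)$ exists, is unique, and satisfies* **(1)**.

*(b) The form (5.3) has finite negative index for every real $g$, and the negative spectral subspace of $\mathcal L$ is finite dimensional.*

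*(c) In $\mathbb C^+$ the matrix $W(k)$ is analytic, and it is invertible except at the points $i\kappa_j$. The matrices $M_j$ exist and are unique.*

PROOF: For real $k$, evaluation at infinity gives
$$[f(k,\cdot),f(k,\cdot)]=-2ikI,\qquad[f(-k,\cdot),f(k,\cdot)]=0.\tag{7.7}$$
If $W(k)v=0$, then $fv$ satisfies (2.7), so $0=[fv,fv]=-2ik|v|^2$. Thus $W(k)$ is invertible, and $S(k)=-W(k)^{-1}W(-k)$. This gives $S(-k)=S(k)^{-1}$. The identity $[\Psi,\Psi]=0$ gives $S^\dagger S=I$, which proves (a).

For $\psi$ as in (5.3), integration by parts and Hardy's inequality give
$$\|\sigma\psi\|^2\le\int_0^\infty\rho_\sigma^2\,(|\psi|^2)'\le2\|\sigma\|_{\mathcal X}^2\int_0^\infty\frac{|\psi||\psi'|}x\le4\|\sigma\|^2_{\mathcal X}\|\psi'\|^2.$$
The map $\psi'\mapsto\sigma\psi$ is Hilbert–Schmidt when $\sigma\in C_0^\infty(\mathbb R^+)$, so it is compact for $\sigma\in\mathcal X$. Hence (5.3) has finite negative index.

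For $g=1$ this form equals $(\psi,\mathcal L_{\min}\psi)$ on $\operatorname{Dom}\mathcal L_{\min}$. The negative index does not increase on passing to the closure of $\mathcal L_{\min}$. The domain of that closure has codimension $n$ in $\operatorname{Dom}\mathcal L$, and (b) follows.

For $k\in\mathbb C^+$, the eigenfunctions of $\mathcal L$ for $k^2$ are the functions $f(k,\cdot)v$ with $W(k)v=0$. Let $f(i\kappa_j,\cdot)v_l$ be an orthonormal basis of the eigenspace for $-\kappa_j^2$. Then $M_j=(\sum_lv_lv_l^\dagger)^{1/2}$ has the required property. It is unique because $f(i\kappa_j,x)$ is invertible for large $x$. ∎

Let $Y\in L^2$ have compact support in $\mathbb R^+$, and put
$$X=Y+\mathbf K^\dagger Y,\qquad\mathbf K^\dagger Y:=\int K(x,\cdot)^\dagger Y(x)\,dx.$$
By (7.1), $\hat X(k)=\int f(-k^*,x)^\dagger Y(x)\,dx$ for $k\in\mathbb C^+$. By Proposition 7.1(b) the same holds for almost every real $k$. Therefore
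$$M_j\hat X(i\kappa_j)=\int_0^\infty\Psi_j^\dagger Y\,dx,\qquad\hat X(k)+S(-k)\hat X(-k)=\int_0^\infty\Psi(k,x)^\dagger Y(x)\,dx.\tag{7.8}$$
These identities use only (4.2) and **(1)**. They do not require that $\mathbf S$ be the scattering data set of $\mathbf D$.

## 8. THE MARCHENKO INTEGRAL EQUATION

In this chapter $F$ is any element of $\mathcal X$, and $H=H_F$.

**Proposition 8.1** *Suppose that $K$ solves (5.1), that $x\mapsto K(x,\cdot)$ is continuous into $L^2$, and that $\|K(x,\cdot)\|\le Cx^{-1/2}$. Put $(\mathbf KX)(x)=\int_x^\infty K(x,y)X(y)\,dy$. Then $I+H$ and $I+\mathbf K$ are bounded and invertible on $L^2(\mathbb R^+)$, and*
$$(I+\mathbf K)(I+H)(I+\mathbf K^\dagger)=I.\tag{8.1}$$

PROOF: For $0<y<x$ put $G(x,y)=F(x+y)+\int_x^\infty K(x,z)F(z+y)\,dz$. Let $(\mathbf GX)(x)=\int_0^xG(x,y)X(y)\,dy$. The Schwarz inequality gives
$$|G(x,y)|\le|F(x+y)|+\varepsilon(x)/x,\qquad\int_0^x|G(x,y)|^2dy\le C/x.\tag{8.2}$$
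By Proposition 3.1 and Hardy's inequality, the parts of $\mathbf G$ with $x<a$ and with $x>b$ have arbitrarily small norm for suitable $a,b$. The part with $a\le x\le b$ is Hilbert–Schmidt. So $\mathbf G$ is compact.

Suppose $X+\mathbf GX=0$. Then $X=0$ on $(0,a)$ for small $a$, since $\mathbf G$ has norm less than 1 there. Next, (8.2) gives $|X(x)|^2\le Cx^{-1}\int_a^x|X|^2$, so $X=0$ by Gronwall's inequality. Thus $I+\mathbf G$ is invertible.

For $X\in L^2(\mathbb R^+)$, (5.1) and Fubini's theorem give the pointwise identity
$$(I+\mathbf K)(I+H)X=(I+\mathbf G)X.$$
Hence $I+H$ is injective. It is invertible because $H$ is compact. It follows that $I+\mathbf K=(I+\mathbf G)(I+H)^{-1}$ is bounded and invertible and that $\mathbf K$ is compact.

The left side of (8.1) equals $(I+\mathbf G)(I+\mathbf K^\dagger)=I+\mathbf C$, where $\mathbf C$ is compact and selfadjoint. Both $\mathbf G$ and $\mathbf K^\dagger$ leave each $L^2(b,\infty)$ invariant. So $\mathbf C$ commutes with the projections onto these spaces. No nonzero finite-dimensional subspace is invariant under all these projections. Hence $\mathbf C$ has no nonzero eigenvalue, and $\mathbf C=0$. ∎

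**Proposition 8.2** *Suppose $I+H\ge\delta I$ with $\delta>0$. Then (5.1) has a unique solution in $L^2(x,\infty)$ for each $x>0$, and (5.2) defines an element $\sigma\in\mathcal X$. The solution $K$ is the kernel that Proposition 7.1 associates with this $\sigma$.*

PROOF: Put $F_x(s)=F(2x+s)$ and $Z_x(s)=K(x,x+s)^\dagger$ for $s>0$. The operator $H_{F_x}$ is unitarily equivalent to the compression of $H$ to $L^2(x,\infty)$. Thus $I+H_{F_x}\ge\delta I$, and (5.1) has the unique solution
$$Z_x=-(I+H_{F_x})^{-1}F_x.$$
With $\langle X,Y\rangle=\int_0^\infty X^\dagger Y$, formula (5.2) becomes
$$\sigma(x)=-2F(2x)+2Q(x),\qquad Q(x):=\langle F_x,(I+H_{F_x})^{-1}F_x\rangle.\tag{8.3}$$
The matrix $Q$ is hermitian, and
$$|Q(x)|\le\delta^{-1}\rho_F(2x)^2\le\varepsilon(x)/x.\tag{8.4}$$
Hence $Q\in\mathcal X$ and $\sigma\in\mathcal X$.

Define $f$ by (7.1) with this $K$, for a fixed $k\in\mathbb C^+$. We show that $\ell f=k^2f$.

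For $F\in C_0^\infty(\mathbb R^+)$ this is the classical calculation of [2]. The kernel is smooth and vanishes for large $x+y$, and $V=-2\,dK(x,x)/dx$. Apply $\partial_x^2-\partial_y^2$ to (5.1) and integrate by parts twice. This shows that $K_{xx}-K_{yy}-V(x)K$ solves the homogeneous equation, so it vanishes. Two integrations by parts in (7.1) then give $f''+k^2f=Vf$.

In general, choose hermitian $F^{(l)}\in C_0^\infty(\mathbb R^+)$ converging to $F$ in $\mathcal X$. By Proposition 3.1, $H_{F^{(l)}}\to H$ in norm. Hence $Z^{(l)}_x\to Z_x$ in $L^2$, locally uniformly in $x$. It follows that $\sigma^{(l)}\to\sigma$ in $L^2_{\rm loc}$ and $f^{(l)}\to f$ locally uniformly.

The coefficients of (2.3) thus converge in $L^1_{\rm loc}$. So the bases of solutions normalized at $x=1$ converge locally uniformly. The limiting basis is linearly independent on $[1,2]$, and hence the coordinates of $f^{(l)}$ in these bases converge too. Therefore $\ell f=k^2f$.

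Finally, $e^{-ikx}f\to I$ because $\|Z_x\|\to0$. By Proposition 7.1(a), $f$ is the Jost solution. ∎

## 9. THE SOLUTION TO THE DIRECT PROBLEM

In this chapter $\mathbf D$ is in the Maz'ya–Verbitsky class, $\mathbf S$ is its scattering data set, and $K$ is the kernel in (7.1). At this stage $F$ is known only as a distribution, although $H$ is bounded.

**Proposition 9.1** *We have $F\in\mathcal X$, and $K$ solves (5.1).*

PROOF: Let $Y\in L^2$ have compact support in $(0,b)$, and put $X=Y+\mathbf K^\dagger Y$. We first prove that
$$\big((I+H)X\big)(y)=0\quad\text{for almost every }y>b.\tag{9.1}$$

For $k\in\mathbb C^+\setminus\{i\kappa_j\}$ let $\psi_k=(\mathcal L-k^2)^{-1}Y$. By Proposition 7.1(a), $\psi_k(x)=f(k,x)c(k)$ for $x\ge b$, with some $c(k)\in\mathbb C^n$. Green's identity on $(0,b)$ gives
$$W(k)c(k)=\int_0^b\varphi(k^*,x)^\dagger Y(x)\,dx.\tag{9.2}$$
So $\Phi(k):=-2ik\,c(k)$ is analytic in $\mathbb C^+\setminus\{i\kappa_j\}$. We determine its boundary values, its size, and its poles.

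*Boundary values.* For almost every real $k$, the limit $c(k+i0)$ exists and satisfies (9.2). Since $\Psi(-k,\cdot)$ satisfies (2.7), it equals $\varphi(k,\cdot)P$ for some matrix $P=P(k)$. By (7.7),
$$P^\dagger W(k)=[\Psi(-k,\cdot),f(k,\cdot)]=-2ikI.$$
Now (9.2) and (7.8) give
$$\Phi(k+i0)=\int\Psi(-k,x)^\dagger Y(x)\,dx=\hat X(-k)+S(k)\hat X(k).\tag{9.3}$$

*Size.* Let $\eta=\operatorname{Im}k$. By (7.2) there is a constant $C_0$ such that $|f(k,x)v|\ge\frac12e^{-\eta x}|v|$ for $x\ge b+C_0/\eta$. Integrating $|\psi_k|^2$ over these $x$, we obtain
$$|e^{ikb}\Phi(k)|^2\le C\eta\,|k|^2\,\|(\mathcal L-k^2)^{-1}Y\|^2.\tag{9.4}$$
Let $\mu_Y$ be the spectral measure of $\mathcal L$ for $Y$. Outside small fixed disks about the points $i\kappa_j$, the right side of (9.4) is at most
$$C\int_{[0,\infty)}\Big(\frac\eta{|k-\sqrt\lambda|^2}+\frac\eta{|k+\sqrt\lambda|^2}\Big)d\mu_Y(\lambda)+\frac{C\eta}{|k+i|^2}.$$
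The integral of this expression over any horizontal line is bounded independently of $\eta$.

*Poles.* By (9.4), $\Phi$ has at most a simple pole at $i\kappa_j$. The residue of $\psi_k$ there is $-\Pi_jY/(2i\kappa_j)$. By (7.8), $\Pi_jY=f(i\kappa_j,\cdot)M_j^2\hat X(i\kappa_j)$. So the residue of $\Phi$ is $iM_j^2\hat X(i\kappa_j)$.

Together, the size estimate and the residues show that
$$e^{ikb}\Phi(k)-\sum_{j=1}^N\frac{ie^{-\kappa_jb}M_j^2\hat X(i\kappa_j)}{k-i\kappa_j}\in\mathbf H^2(\mathbb C^+).$$
Taking the $L^2$ Fourier transform, we find for almost every $y>b$ that
$$\frac1{2\pi}\int_{\mathbb R}\Phi(k+i0)e^{iky}dk=-\sum_{j=1}^Ne^{-\kappa_jy}M_j^2\hat X(i\kappa_j).$$
By (9.3) the left side is $X(y)+(H_+X)(y)$. This proves (9.1).

Now fix $x>0$ and $v\in\mathbb C^n$. Take $Y=\chi_\delta v$, where $\chi_\delta\in C_0^\infty(x,x+\delta)$ is nonnegative with integral 1. As $\delta\to0$, we have $\mathbf K^\dagger Y\to K(x,\cdot)^\dagger v$ in $L^2$, and $HY\to F(x+\cdot)v$ as distributions. So (9.1) gives
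$$F(x+\cdot)=-(I+H)K(x,\cdot)^\dagger\quad\text{on }(x,\infty).\tag{9.5}$$
Thus $F$ is a function, and $\rho_F(2x)\le C\|K(x,\cdot)\|$. By (7.2), $F\in\mathcal X$. The adjoint of (9.5) is (5.1). ∎

Let $\hat{\mathcal L}$ be the selfadjoint operator on $\mathcal R$ that multiplies the components by $-\kappa_1^2,\dots,-\kappa_N^2$, and $k^2$.

**Theorem 9.2** *The generalized Fourier map $\mathbf F:=T(I+\mathbf K^\dagger)$ is unitary from $L^2(\mathbb R^+)$ onto $\mathcal R$, and $\mathbf F\mathcal L=\hat{\mathcal L}\mathbf F$. The set $\mathbf S$ belongs to the extended Marchenko class.*

PROOF: By Propositions 9.1 and 8.1 and by (6.1), $\mathbf F$ is an isometry. By (7.8),
$$\mathbf FY=\Big(\int\Psi_1^\dagger Y,\dots,\int\Psi_N^\dagger Y,\int\Psi(k,\cdot)^\dagger Y\Big)\tag{9.6}$$
for compactly supported $Y$. Since all solutions lie in $L^2(0,1)$, (9.6) extends by approximation to every $Y\in L^2$ that vanishes for large $x$.

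If such a $Y$ lies in $\operatorname{Dom}\mathcal L$, Green's identity gives $\mathbf F\mathcal LY=\hat{\mathcal L}\mathbf FY$. These functions form a core. Hence $\mathbf F(\mathcal L-z)^{-1}=(\hat{\mathcal L}-z)^{-1}\mathbf F$ for nonreal $z$. So the closed range of $\mathbf F$ is invariant under the spectral projections of $\hat{\mathcal L}$.

Let $(v_1,\dots,v_N,g)$ be orthogonal to that range. Applying the spectral projections and (9.6), we find $\Psi_jv_j=0$ for each $j$. We also find $g(k)^\dagger\int\Psi(k,\cdot)^\dagger Y=0$ almost everywhere, for each compactly supported $Y$. A countable dense family of such $Y$ gives $\Psi(k,\cdot)g(k)=0$ for almost every $k$. By (4.1), $v_j=0$ and $g=0$. So $\mathbf F$ is onto.

Since $I+\mathbf K^\dagger$ is invertible, **(T)** holds. Properties **(1)** and **(2)** were proved in Propositions 7.2 and 9.1. Proposition 6.1 gives **(3)**, **(4)**, and **(5)**. ∎

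## 10. THE SOLUTION TO THE INVERSE PROBLEM

In this chapter we start from $\mathbf S$ in the extended Marchenko class.

**Theorem 10.1** *The construction in Theorem 5.1(c) yields an input data set in the Maz'ya–Verbitsky class whose scattering data set is $\mathbf S$.*

PROOF: By Proposition 6.1, $T$ is bijective. By (6.1), $I+H\ge\delta I$ for some $\delta>0$. Proposition 8.2 produces $\sigma\in\mathcal X$, together with its kernel $K$ and its Jost solution $f$. Define $\Psi$ and $\Psi_j$ by (4.2), using the given $\mathbf S$.

By Proposition 8.1, $\mathbf F=T(I+\mathbf K^\dagger)$ is unitary. As before, (9.6) holds when $Y$ vanishes for large $x$. Define the selfadjoint operator
$$\mathcal L:=\mathbf F^\dagger\hat{\mathcal L}\mathbf F.$$
For $Y\in\operatorname{Dom}\mathcal L_{\min}$, Green's identity gives $\mathbf F\ell Y=\hat{\mathcal L}\mathbf FY$. Thus $\mathcal L$ extends $\mathcal L_{\min}$. By Proposition 2.2 it is given by (2.7) for some $A,B$.

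For each vector $v$ of a basis of $\mathbb C^n$, choose $Y\in\operatorname{Dom}\mathcal L$ that vanishes for large $x$ and has $(\Gamma_0Y,\Gamma_1Y)=(Av,Bv)$. The identity $\mathbf F\ell Y=\hat{\mathcal L}\mathbf FY$ and (2.4) give $[\Psi(k,\cdot),Y](0^+)=0$ for almost every $k>0$. By (2.6), $\Psi(k,\cdot)$ satisfies (2.7). Hence $S$ is the scattering matrix of $\{V,A,B\}$ for $k>0$, and by **(1)** also for $k<0$.

The columns of $\Psi(k,\cdot)$ are linearly independent. Their boundary values therefore span $\{(Av,Bv)\}$, which justifies the formula for $A$ and $B$.

By construction, the negative eigenvalues of $\mathcal L$ are the numbers $-\kappa_j^2$. By (9.6) their eigenprojections have the kernels $\Psi_j(x)\Psi_j(y)^\dagger$. So the normalization matrices are the given $M_j$. ∎

**Proposition 10.2** *Two input data sets in the Maz'ya–Verbitsky class with the same scattering data set coincide.*

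PROOF: By Proposition 9.1 both kernels $K$ solve (5.1). That equation is uniquely solvable by Theorem 9.2 and Proposition 8.2. So the Jost solutions coincide.

Let $d$ be the difference of the two functions $\sigma$. By (2.2), $df$ is locally absolutely continuous and $(df)'=df'$. By (7.2), on each interval $[a,\infty)$ with $a>0$ the matrix $f(i\eta,x)$ is invertible for large $\eta$. Hence $d'=0$, and $d=0$ because $d\in L^2(1,\infty)$. The physical solutions then coincide, and they determine the boundary condition. ∎

## 11. DECAY AND REGULARITY

In this chapter we prove Theorem 5.3 and Corollary 5.4 from formula (8.3).

PROOF OF THEOREM 5.3: Put $\tau(x)=\rho_F(2x)^2$. By (8.3) and (8.4),
$$\rho_\sigma(x)^2\le C\tau(x)+C\int_x^\infty\tau^2,\qquad\tau(x)\le C\rho_\sigma(x)^2+C\int_x^\infty\tau^2.$$
Parts (a) and (b) of Proposition 3.2 give the two-sided bound. For $g\ge0$ we have
$$\int_0^\infty vg=v(0^+)\int_0^\infty g+\int_{(0,\infty)}\Big(\int_x^\infty g\Big)dv(x).\tag{11.1}$$
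This gives the weighted statement and completes (a).

For (b), let $\tau(x)$ now denote $\int_x^\infty|V|$ or $\int_{2x}^\infty|F'|$, according to which condition is assumed. In either case $\tau$ is integrable. Proposition 3.2(c), part (a), (8.3), and (8.4) give
$$\|F_x\|_\infty+\|F_x\|^2\le C\tau(x).$$
From $Z_x=-F_x-H_{F_x}Z_x$ we obtain the same bound for $\|Z_x\|_\infty+\|Z_x\|^2$.

For $h>0$ put $\Delta=F_{x+h}-F_x$ and $d_h(x)=\|\Delta\|_{L^1}$. The resolvent identity gives
$$Q(x+h)-Q(x)=-\langle\Delta,Z_{x+h}\rangle-\langle Z_x,\Delta\rangle-\langle Z_x,H_\Delta Z_{x+h}\rangle.$$
Since $\|H_\Delta\|\le\|\Delta\|_{L^1}$, it follows that
$$|Q(x+h)-Q(x)|\le C\tau(x)\,d_h(x).\tag{11.2}$$

We claim that $d_h\le Ch\tau$. This is immediate when the condition on $F'$ is assumed. When the condition on $V$ is assumed, (8.3) and (11.2) give
$$d_h(x)\le h\tau(x)+C\int_x^\infty\tau\,d_h.$$
Here $d_h\le2\|F\|_{L^1}<\infty$, so Gronwall's inequality proves the claim.

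Thus $Q$ is locally Lipschitz and $|Q'|\le C\tau^2$. By Proposition 3.2(a), $\int_x^\infty|Q'|\le C\tau(x)$. Differentiating (8.3) gives $V(x)=4F'(2x)-2Q'(x)$. So both $V$ and $F'$ are functions, and both $\int_x^\infty|V|$ and $\int_{2x}^\infty|F'|$ are at most $C\tau(x)$. Now apply (11.1). ∎

PROOF OF COROLLARY 5.4: By Theorems 5.1 and 5.3(b), it remains only to check that the stated condition on $F_s'$ implies **(2)**. That condition gives $F_s$ a limit at infinity. For a scalar test function $\chi$, the Riemann–Lebesgue lemma gives
$$\int F_s(y+t)\chi(t)\,dt=\frac1{2\pi}\int S(k)\hat\chi(k)e^{iky}dk\to0,\qquad y\to+\infty.$$
So the limit is zero, and Proposition 3.2(c) applies. ∎

## 12. THE MAXIMALITY OF THE CLASS OF POTENTIALS

In this chapter we prove Theorem 5.5.

PROOF OF THEOREM 5.5: A constant added to $\sigma$ does not change (5.3). Sufficiency is therefore Proposition 7.2(b).

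For necessity, consider the hermitian form $\mathfrak b(\phi,\psi)=(\phi',\sigma\psi)+(\sigma\phi,\psi')$ and fix $\delta>0$. There are $a,b>0$ such that $|\mathfrak b(\psi,\psi)|\le\delta\|\psi'\|^2$ for all $\psi$ supported in $(0,a)$ and for all $\psi$ supported in $(b,\infty)$. Otherwise infinitely many disjointly supported functions would violate this bound with the same sign. Then (5.3) would have infinite negative index for one of the values $g=\pm1/\delta$. On each of the two intervals it follows that
$$|\mathfrak b(\phi,\psi)|\le\delta\|\phi'\|\,\|\psi'\|.$$

Let $J_j=(2^j,2^{j+2})$ for $j\in\mathbb Z$, and let $c_j$ be the mean of $\sigma$ on $J_j$. Take $\phi$ supported in $[2^{j-1},2^{j+3}]$ and equal to a unit vector $v$ on $J_j$, with $\|\phi'\|\le C2^{-j/2}$. For $\psi$ supported in $\overline{J_j}$ we have $\mathfrak b(\phi,\psi)=(\sigma v,\psi')$. Here $\psi'$ can be any $L^2(J_j)$ function of mean zero. Hence
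$$\|\sigma-c_j\|_{L^2(J_j)}\le\delta_j2^{-j/2},\qquad\delta_j\to0\text{ as }j\to\pm\infty.$$

Comparison on $J_j\cap J_{j+1}$ gives $|c_{j+1}-c_j|\le C(\delta_j+\delta_{j+1})2^{-j}$. So $c_j$ has a limit $\sigma_0$ as $j\to+\infty$, and $2^j|c_j-\sigma_0|\to0$ as $j\to\pm\infty$. Therefore $2^j\int_{J_j}|\sigma-\sigma_0|^2\to0$ as $j\to\pm\infty$. Summation over dyadic intervals gives $\sigma-\sigma_0\in\mathcal X$. ∎

## 13. SOME EXPLICIT EXAMPLES

In this chapter we illustrate the scope of Theorem 5.1 and its limits.

**Example 13.1** The space $\mathcal X$ contains every hermitian $\sigma$ with $|\sigma(x)|\le\varepsilon(x)/x$. So Theorem 5.1 applies to each of the potentials
$$\frac{\chi_{(0,1)}}x,\qquad\frac{\chi_{(0,1/2)}+\chi_{(2,\infty)}}{x^2\log x},\qquad\frac{\chi_{(2,\infty)}\sin x}{x\log x},\qquad\sum_{m\ge2}\frac{(-1)^m}{m\log m}\,\delta(x-m),$$
where $\chi_J$ is the indicator function of $J$. It also applies to their linear combinations with hermitian matrix coefficients. None of the four satisfies (1.1).

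The first is the Coulomb potential of [3, Example 26.21]. It is shown there that a non-Dirichlet condition cannot be imposed in terms of $\psi'(0)$. With (2.7), all selfadjoint conditions are covered.

**Example 13.2** Let $n=1$, $N=0$, and $S=e^{i\alpha}$, where $\alpha$ is any real odd function in the Sobolev space $H^{1/2}(\mathbb R)$. Then **(1)** holds. Also $S-1\in H^{1/2}(\mathbb R)$, so $\int_0^\infty(1+y)|F_s|^2<\infty$, and **(2)** holds.

The $H^{1/2}$ seminorm is invariant under the passage to the circle. Hence $\alpha$ and $S$ belong to VMO. By Proposition 3.3(c),
$$|\tilde S-e^{i\tilde\alpha}|\le\big(\widetilde{\alpha^2}-\tilde\alpha^2\big)^{1/2}\to0,\qquad|z|\to1.$$
Since $\tilde\alpha$ vanishes on $(-1,1)$, we get $w=0$ and $\mu_0=\mu_\infty=1$. So **(L)** holds.

By Theorems 5.1–5.3, $S$ is the scattering matrix of a unique input data set without bound states, and $\int(1+x)|\sigma|^2<\infty$. One may take $\alpha(k)=\log\log(1/|k-1|)$ near $k=1$. Then $S$ has no limit at $k=1$.

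**Example 13.3** This classical type of ambiguity (compare [1]) shows that boundedness cannot replace convergence to zero in (1.2). Let $n=1$ and $a>0$, and take
$$V(x)=\frac2{(x+a)^2},\qquad\psi'(0)+\frac1a\psi(0)=0.$$
Here $\sigma=2/(x+a)$, so $x\rho_\sigma(x)^2$ is bounded and tends to 4 at infinity. We have
$$f(k,x)=e^{ikx}\Big(1+\frac i{k(x+a)}\Big),\qquad f'(k,0)+\frac1af(k,0)=ik.$$
Thus $S\equiv1$ and there are no negative eigenvalues. For every $a$ these are the data of the zero potential with the Neumann condition.
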